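\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{fact}[dfn]{Fact}
\newtheorem*{tm*}{Theorem}

\newcommand{\Ss}{\mathcal S}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Xx}{\mathcal X}
\newcommand{\Yy}{\mathcal Y}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\pow}{\mathcal P}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\drop}{\mathrm{drop}}
\newcommand{\rSigma}{\mathrm r\Sigma}
\newcommand{\case}[1]{\smallskip\noindent\textsc{#1.}}

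\begin{document}

\title{A short proof of iterability for transfinite stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, in $\mathsf{ZF}$, of Schlutzenberg's theorem that a normal iteration strategy with inflation condensation extends to a strategy for transfinite stacks. We describe an inflation by one embedding at each node, so that inflations compose node by node. We then realize each model of a second iteration tree by a shift map or a factor map. This removes the embeddings between intermediate trees on which the earlier proofs depend. The argument covers both standard indexings, artificial drops, and coarse premice.

Keywords: mouse; iteration tree; iteration strategy; stack; normalization.

Mathematics Subject Classification 2020: 03E45, 03E55.
\end{abstract}

\section{Introduction}

A strategy for normal trees on a premouse $M$ does not, on its face, say how to iterate a normal iterate of $M$. Schlutzenberg showed that under a condensation hypothesis it yields a way to do so, and to continue for transfinitely many rounds. Our purpose is to give a simpler proof of his result.

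\begin{tm*}[Schlutzenberg {\cite[Theorems 9.1, 9.3]{S}}]
Assume $\mathsf{ZF}$. Let $\Omega>\omega$ be regular and $\Xi\in\{\Omega,\Omega+1\}$. Let $M$ be an $m$-sound premouse with $\lambda$-indexing or Mitchell--Steel (MS) indexing, and let $\Sigma$ be an $(m,\Xi)$-strategy for $M$ with inflation condensation. Then there is $\Sigma^*\supseteq\Sigma$ which is
\begin{enumerate}[label=--]
\item an $(m,{<}\omega,\Omega)^*$-strategy for $M$, if $\Xi=\Omega$;
\item an $(m,\Omega,\Omega+1)^*$-strategy for $M$, if $\Xi=\Omega+1$.
\end{enumerate}
The same holds for $\mathrm u$-strategies on segmented premice, and for strategies on slightly coherent weak coarse premice.
\end{tm*}

In each round of these games, player I may first drop to an initial segment or a lower degree of the current model. The players then build a normal tree. Player I may end the round at a successor length below $\Omega$, and player II wins outright if the tree reaches length $\Xi$. In the first game, II must survive every finite round. The second game has $\Omega$ rounds, and at each limit $\eta\leq\Omega$ the stack must have dropped only finitely often and must have a wellfounded direct limit.

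We keep the outline of \cite{S}. The last model of a stack is embedded into the last model of a normal tree via $\Sigma$, each round inflates that tree, and at a limit round the earlier trees are compared. Two changes shorten the argument.

First, an inflation $\Xx$ of $\Tt$ carries in \cite{S} a tree embedding at each relevant node $\alpha$. This is a system of intervals and maps, indexed by nodes of $\Tt$ and their dropdown sequences. We retain only a node $f(\alpha)$ of $\Tt$ and one partial map from $M^\Tt_{f(\alpha)}$ to $M^\Xx_\alpha$. Commutativity of inflation becomes the statement that these data compose (Lemma \ref{compose}).

Second, a tree $\Uu$ on the last model $N$ of $\Tt$ is realized through a sequence of inflations $\Xx^\gamma$ of $\Tt$. The proof in \cite[\S\S8, 9]{S} constructs a commuting system of tree embeddings $\Xx^\beta\hookrightarrow\Xx^\gamma$ and propagates the realization maps along it. We need no such system. If $[0,\gamma]_\Uu$ does not drop, then $M^\Uu_\gamma$ is an ultrapower of $N$, and the inflation already embeds $N$ into $M^{\Xx^\gamma}_\infty$. It is enough to see that the two embeddings of $N$ have matching derived measures. Each measure can be checked at a single node (Lemma \ref{two}).

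The trees $\Xx^\gamma$ come from embedding normalization, developed by Steel \cite{book} and Schlutzenberg \cite{S}. Inflation, comparison inflation, the factor tree order and the plan for limit rounds are Schlutzenberg's. Jensen recast the theory for $\Sigma^*$-fine structure \cite[\S3.7]{J}, and Siskind and Steel organize it through meta-iteration trees and direct limits of trees \cite{SS}. These accounts also rest on embeddings between trees. Our map at a node is the last $t$-map of an extended tree embedding in the sense of \cite{SS}. A factor map for a single extender occurs in the successor step of \cite{S}, and ultrapowers by sequences of inflationary extenders are used for full normalization in \cite{full}. The proof of Lemma \ref{basic}(4) adapts the strong closeness argument of Schimmerling and Steel \cite{tame}, as does the corresponding proof in \cite{S}.

From \cite{S} we use only definitions. We assume the standard facts about ultrapowers and copying listed below. For MS-indexing we also quote the translation of iteration rules from \cite{conv}, which is needed even to state the hypothesis. Inflation is treated in \S\ref{sec:inf}, and commutativity and comparison in \S\ref{sec:comm}. The theorem is proved in \S\ref{sec:stacks}.

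\subsection{Terminology}

\subsubsection{Models}

As in \cite{book}, a \textbf{model} $P$ is a premouse together with a degree $n\leq\omega$ at which it is sound. Put $\rho^-(P)=\rho_n^P$ and $\rho(P)=\rho_{n+1}^P$. Ultrapowers of $P$ are formed at degree $n$, and $P^\circ$ is $P$ with degree $0$. The initial segment relation $\ins$ compares heights first and degrees second.

For MS-indexing, inflation condensation is defined as a property of the associated $\mathrm u$-strategy. Until \S\ref{sec:variants} we therefore use the $\mathrm u$-conventions of \cite[\S2]{S} in that case. Models are then $\mathrm u$-$n$-sound segmented premice, and type 3 structures are left unsquashed, with their degrees raised by one. A $\mathrm u$-ultrapower is either a usual fine ultrapower or an internal ultrapower of an amenable structure, so the standard calculations apply. For $\lambda$-indexing these conventions change nothing.

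For active $R$, let $\delta(R)$ be its largest cardinal, and let $\nu(R)$ be the maximum of $\delta(R)$ and the strict supremum of the generators of $F^R$. For $R\ins P$ of degree $0$ and $\kappa<\OR^R$, let $\drop(P,R,\kappa)$ be the least $S$ such that $R\ins S\pins P$ and $\rho(S)\leq\kappa$, or $P$ if there is none.

\subsubsection{Iteration trees}

A \textbf{tree} is a normal iteration tree, maximal for the degree of its base model. Let $\ex_\theta$ be the degree $0$ segment of $M_\theta$ with top extender $E_\theta$. If $\theta$ is the last node, let $\ex_\theta=M_\theta^\circ$. For other nodes write $\delta_\theta=\delta(\ex_\theta)$ and $\nu_\theta=\nu(\ex_\theta)$. Put $\nu_{<\theta}=\sup_{\varepsilon<\theta}\nu_\varepsilon$. If $\kappa=\crit(E_\theta)$, then $\pred(\theta+1)$ is the least $\beta$ with $\kappa<\nu_\beta$, and $M^*_{\theta+1}=\drop(M_\beta,\ex_\beta,\kappa)$.

Let $\varepsilon<\theta$. Recall that $M_\theta$ agrees with $\ex_\varepsilon$ below the height of $\ex_\varepsilon$. This height is $\delta_\varepsilon^+$ as computed in $M_\theta$, which may be the height of $M_\theta$. Moreover
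\[
\delta_\varepsilon\leq\nu_\varepsilon\leq i_{E_\varepsilon}(\crit(E_\varepsilon)),\qquad \nu_\varepsilon<\rho^-(M_\theta),
\]
and $\nu_\varepsilon\leq\delta_\theta$ unless $\theta$ is last. An active $R\ins M_\theta$ is \textbf{legal} at $\theta$ if it is at least as high as every earlier $\ex_\varepsilon$.

\subsubsection{Embeddings}

Embeddings are between premice of the same type, and preserve $\delta$ and $\nu$ if these are active. A \textbf{near embedding} is a near $n$-embedding between two models of degree $n$.

Let $P$ have degree $n$. A \textbf{lifting} $\sigma:P\to P'$ is an embedding of $P$ into a specified degree $n$ model $\sigma(P)\ins P'$ which preserves cardinals and $\vec p_n$, and preserves $\rSigma_{n+1}$ statements upward; see \cite[\S2]{lift}. It is \textbf{full} if $\sigma(P)^\circ=P'^\circ$. A lifting acts on all $S\ins P$, keeping degrees. Near embeddings are liftings. Both classes are closed under composition, restriction to initial segments, and direct limits along nondropping iterations.

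\begin{fact}\label{drop}
If $\sigma:P\to P'$ is a lifting, then
\[ \sigma(\drop(P,R,\kappa))\ins\drop(P',\sigma(R),\sigma(\kappa)). \]
If $\sigma$ is full, the two sides have the same underlying premouse. They are equal if $\drop(P,R,\kappa)$ is shorter than $P$, or if $\sigma$ is a near embedding. In the latter case every $\drop(P',\sigma(R),\mu)$ has the form $\sigma(S)$.
\end{fact}

This is the usual preservation of dropdown sequences and projecta. Say that sets $A,A'$ \textbf{correspond} under $\sigma\rest S$ if one $\Sigma_1$ formula defines $A$ over $S$ from some $q$, and $A'$ over $\sigma(S)$ from $\sigma(q)$.\footnote{In the type 3 case we mean the unsquashed structures. At positive $\mathrm u$-degree, such definitions of subsets of the squash translate uniformly into $\rSigma_1$ definitions over the squash.}

\begin{fact}[Shift Lemma]\label{shift}
Let $\sigma:P\to P'$ be a lifting and $\tau:R\to R'$ a $\Sigma_0$-embedding of active premice. Suppose that $E=F^R$ and $F=F^{R'}$ apply to $P$ and $P'$ at their respective degrees, that $\Ult(P',F)$ is wellfounded, and that $\sigma,\tau$ agree on the subsets of $\kappa=\crit(E)$. Define the \textbf{shift map} by
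\[ \sigma'(i_E(g)(a))=i_F(\sigma(g))(\tau(a)). \]
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sigma':\Ult(P,E)\to\Ult(P',F)$ is a lifting with target $i_F(\sigma(P))$. It extends $\tau$, and $\sigma'\circ i_E=i_F\circ\sigma$.
\item Suppose $\sigma$ is a near embedding under which $E_a$ and $F_{\tau(a)}$ correspond for every $a$. Then $\sigma'$ is a near embedding. If the degree is $0$, then subsets of $P|\kappa$ and $P'|\sigma(\kappa)$ which correspond under $\sigma'$ also correspond under $\sigma$.
\end{enumerate}
\end{fact}

For (a) see \cite[Lemma 5.2]{MS} and \cite[Lemma 2.2]{lift}. Part (b) is the one-ultrapower calculation in \cite[Lemma 1.3]{tame}: substitute the definition of $E_a$ into \L o\'s's theorem.

These facts give the usual copying construction \cite[\S4.1]{outline}. A lifting $\sigma:P\to N$ copies a tree $\Ss$ on $P$ to a tree $\Uu$ on $N$ with the same tree order, as long as the latter has wellfounded models. The copy maps $\varphi_\alpha:M^\Ss_\alpha\to M^\Uu_\alpha$ are liftings. If $[0,\alpha]_\Uu$ does not drop in model, then
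\begin{equation}\label{copy}
\varphi_\alpha((M^\Ss_\alpha)^\circ)\ins i^\Uu_{0\alpha}(\sigma(P^\circ)).
\end{equation}
If equality holds, then $[0,\alpha]_\Ss$ does not drop in model and $\varphi_\alpha\circ i^\Ss_{0\alpha}=i^\Uu_{0\alpha}\circ\sigma$.

We shall use the familiar factor map in the following form.

\begin{lem}\label{factor}
Let $i:N\to P$ be an iteration map without drops in model or degree, where $P$ is not assumed wellfounded. Let $\pi:N\to W$ be a near embedding. Let $S\subseteq P$ be closed under pairs and generate $P$ over the range of $i$, and let $s:S\to W$ preserve pairs. Suppose that for each $a\in S$ there is $B\in N$, of $N$-cardinality below $\rho^-(N)$, such that $a\in i(B)$ and
\[ a\in i(A)\iff s(a)\in\pi(A)\qquad\text{for all }A\in\pow(B)\cap N. \]
Then $s$ extends to a unique full lifting $\sigma:P\to W$ with $\sigma\circ i=\pi$.
\end{lem}
\begin{proof}
Let $n$ be the degree of $N$; for degree $\omega$, argue at all large finite $n$. We must set $\sigma(i(g)(a))=\pi(g)(s(a))$. For an $\rSigma_n$ formula $\psi$ and $x\in N$, the set $A=\{u\in B:N\models\psi(x,u)\}$ belongs to $N$, and both $i$ and $\pi$ preserve its definition. Hence $P\models\psi(i(x),a)$ iff $W\models\psi(\pi(x),s(a))$. So $\sigma$ is well defined and $\rSigma_n$-elementary. It extends $s$ and satisfies $\sigma\circ i=\pi$, so it preserves $\vec p_n$.

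If $n>0$, every $\rSigma_n$ theory of $P$ in a parameter and boundedly many ordinals below $\rho_n^P$ is computed from $i(t)$, for such a theory $t$ of $N$. As $\sigma(i(t))=\pi(t)$ is a true theory of $W$, $\sigma$ is a lifting. If $n=0$, only cardinal preservation remains. It holds because each cardinal of $P$ is at most $i(\mu)$ for some cardinal $\mu$ of $N$, and $\pi(\mu)$ is a cardinal of $W$.
\end{proof}

\section{Inflation}\label{sec:inf}

\subsection{Inflation, node by node}

\begin{dfn}\label{inflation}
Let $\Tt,\Xx$ be trees on $M$, with $\Tt$ of successor length. We define recursively a set $C$ of nodes of $\Xx$ and, for $\alpha\in C$, a node $f(\alpha)$ of $\Tt$ and a map
\[ \pi_\alpha:D_\alpha\to M^\Xx_\alpha,\qquad\text{where }\ex^\Tt_{f(\alpha)}\ins D_\alpha\ins M^\Tt_{f(\alpha)}. \]
Put $Q_\alpha=\pi_\alpha(\ex^\Tt_{f(\alpha)})$. Call $\alpha$ \textbf{pending} if $\alpha\in C$ and $f(\alpha)$ is not last in $\Tt$. Call it \textbf{copying} if in addition $\alpha+1<\lh(\Xx)$ and $\ex^\Xx_\alpha=Q_\alpha$. In I3 and I4, let $\beta=\pred^\Xx(\alpha+1)$.
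\begin{enumerate}[label=I\arabic*.]
\item $0\in C$, $f(0)=0$ and $\pi_0$ is the identity on $M$.
\item If $\alpha\in C$ and $\alpha+1<\lh(\Xx)$, we \emph{require} $\ex^\Xx_\alpha\ins Q_\alpha$.
\item If $\alpha$ is copying, then $\alpha+1\in C$ and $f(\alpha+1)=f(\alpha)+1$. The map $\pi_{\alpha+1}$ is the shift map of $\pi_\beta\rest M^{*\Tt}_{f(\alpha)+1}$ and $\pi_\alpha\rest\ex^\Tt_{f(\alpha)}$.
\item If $\alpha$ is not copying, then $\alpha+1\in C$ iff $\beta\in C$ and $Q_\beta\ins M^{*\Xx}_{\alpha+1}$. In that case $f(\alpha+1)=f(\beta)$, $D_{\alpha+1}$ is the $\pi_\beta$-preimage of $M^{*\Xx}_{\alpha+1}$, and $\pi_{\alpha+1}=i^{*\Xx}_{\alpha+1}\circ\pi_\beta$.
\item A limit $\alpha$ is in $C$ iff $b=[0,\alpha)_\Xx\subseteq C$. In that case $f(\alpha)=\sup f[b]$, we \emph{require} $f[b]\subseteq[0,f(\alpha)]_\Tt$, and $\pi_\alpha$ is the direct limit of the maps on a tail of $b$.
\end{enumerate}
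If the two requirements are always met, $\Xx$ is an \textbf{inflation} of $\Tt$. It is \textbf{terminal} if it has a last node and that node is not pending. A terminal inflation is \textbf{total} over $\Tt$ if its last node is in $C$. We then write $\pi^{\Tt\Xx}$ for the map at that node. This map is defined on all of $M^\Tt_\infty$, possibly at a lower degree.
\end{dfn}

Lemma \ref{basic} will show that the recursion makes sense. Call $\alpha\in C$ \textbf{fresh} if $f(\xi)<f(\alpha)$ for all $\xi<^\Xx\alpha$. Equivalently, $\alpha$ is $0$, or is $\varepsilon+1$ with $\varepsilon$ copying, or is a limit of such successors along its branch.

The \textbf{trail} $H_\alpha$ of a node records the route taken by the recursion. Put $H_0=\{0\}$ and
\[
H_{\alpha+1}=\{\alpha+1\}\cup
\begin{cases}H_\alpha&\text{if $\alpha$ is copying,}\\ H_{\pred^\Xx(\alpha+1)}&\text{otherwise.}\end{cases}
\]
For limit $\alpha$ put $H_\alpha=\{\alpha\}\cup\bigcup_{\xi<^\Xx\alpha}H_\xi$. Given Lemma \ref{basic}(3) below $\alpha$, the following are immediate by induction.
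\begin{enumerate}[label=--]
\item $[0,\alpha]_\Xx\subseteq H_\alpha$, and $H_\xi=H_\alpha\cap(\xi+1)$ for $\xi\in H_\alpha$.
\item If $\alpha\in C$, then $H_\alpha\subseteq C$. Moreover $f$ maps $H_\alpha$ monotonically onto $f(\alpha)+1$, and maps $[0,\alpha]_\Xx$ onto $[0,f(\alpha)]_\Tt$.
\item Each fibre of $f\rest H_\alpha$ is then an interval $[\gamma,\gamma']_\Xx$ whose only fresh node is $\gamma$. If $\gamma'<\alpha$, then $\gamma'$ is copying and $\gamma'+1$ begins the next fibre.
\end{enumerate}

\begin{lem}\label{basic}
Let $\alpha\in C$ and $\theta=f(\alpha)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\pi_\alpha$ is a near embedding, and $D_\alpha=M^\Tt_\theta$ if $\alpha$ is fresh. The model $Q_\alpha$ is at least as high as $\ex^\Xx_\varepsilon$ for every $\varepsilon<\alpha$.
\item Let $\xi\in H_\alpha$. On $\ex^\Tt_{f(\xi)}$ we have $\pi_\alpha=j\circ\pi_\xi$, where $j$ is a finite composition of iteration maps of $\Xx$ with critical points at least $\nu^\Xx_{<\xi}$. If all nodes in $[\xi,\alpha)$ are copying, then $\pi_\alpha=\pi_\xi$ there.
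\item Let $\alpha$ be copying, $\kappa=\crit(E^\Tt_\theta)$ and $\beta=\pred^\Xx(\alpha+1)$. Then $\beta\in H_\alpha$, $f(\beta)=\pred^\Tt(\theta+1)$, $M^{*\Tt}_{\theta+1}\ins D_\beta$ and $\pi_\beta(M^{*\Tt}_{\theta+1})=M^{*\Xx}_{\alpha+1}$. The maps $\pi_\alpha,\pi_\beta$ agree on $\pow(\kappa)\cap\ex^\Tt_\theta$.
\item In \textup{(3)}, $(E^\Tt_\theta)_a$ and $(E^\Xx_\alpha)_{\pi_\alpha(a)}$ correspond under $\pi_\beta\rest M^{*\Tt}_{\theta+1}$ for every $a$.
\end{enumerate}
\end{lem}
\begin{proof}
We prove the four parts together by induction on $\alpha$.

\case{Parts (1) and (2)}
In I3 the shift map exists and is a near embedding by Fact \ref{shift} and the earlier instances of (3) and (4). For I4 use Fact \ref{drop}. At a limit which is not fresh, $f$ and $D_\xi$ are eventually constant along the branch. At a fresh limit, go past all drops on the branch and then past a fresh node. From there on $D_\xi=M^\Tt_{f(\xi)}$, the $\Tt$-branch does not drop by (3), and the maps commute with the iteration maps. So in both cases the limit map exists and is a near embedding.

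For (2), an I3 step extends the preceding map on its exit model, and an I4 step composes with a map of the stated kind. Suppose $\alpha>\xi$ is a limit. For large $\xi'<^\Xx\alpha$, the map $i^\Tt_{f(\xi'),\theta}$ fixes $\ex^\Tt_{f(\xi)}$ pointwise, so $\pi_\alpha=i^\Xx_{\xi'\alpha}\circ\pi_{\xi'}$ on it. If all nodes in $[\xi,\alpha)$ are copying, then $i^\Xx_{\xi'\alpha}$ also fixes $Q_\xi=\ex^\Xx_\xi$ pointwise for large $\xi'$. This proves (2).

The bound on heights follows at an I3 step from cardinal preservation. At an I4 step $\alpha=\varepsilon+1$, with predecessor $\beta$ and critical point $\mu$, the model $Q_\beta$ contains all subsets of $\mu$ in $M^{*\Xx}_\alpha$. Hence $Q_\alpha$ contains all subsets of $\delta^\Xx_\varepsilon\leq i^{*\Xx}_\alpha(\mu)$ in $M^\Xx_\alpha$. At a limit which is not fresh, $Q_\alpha$ is the image of $Q_\xi$ for all large $\xi<^\Xx\alpha$. At a fresh limit, (2) gives $\pi_\alpha(\nu^\Tt_{f(\varepsilon)})\geq\nu^\Xx_\varepsilon$ for cofinally many copying $\varepsilon<\alpha$.

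\case{Part (3)}
Let $\bar\theta=\pred^\Tt(\theta+1)$ and let $[\gamma,\gamma']_\Xx$ be its fibre in $H_\alpha$. The copying nodes $\varepsilon$ with $\varepsilon+1\leq^\Xx\gamma$ are cofinal in $\gamma$, and each has $\nu^\Tt_{f(\varepsilon)}\leq\kappa$. So $\pi_\gamma(\kappa)\geq\nu^\Xx_{<\gamma}$ by (2).

Define $\beta$ to be the first node of the fibre such that either $\beta=\gamma'$, or the next extender along the fibre has critical point above $\pi_\beta(\kappa)$. Put $\kappa'=\pi_\beta(\kappa)$. Each extender on $(\gamma,\beta]_\Xx$ moves the image of $\kappa$ at least to its own exchange ordinal. Together with the choice of $\beta$, this gives
\[ \nu^\Xx_{<\beta}\leq\kappa'<\nu^\Xx_\beta. \]
All critical points on $(\beta,\gamma']_\Xx$ exceed $\kappa'$. Applying (2) at $\gamma'+1$ if $\gamma'<\alpha$, we see that the maps $\pi_\xi$, for $\beta\leq\xi\in H_\alpha$, agree on $\pow(\kappa)\cap\ex^\Tt_\theta$. In particular $\kappa'=\crit(E^\Xx_\alpha)$, so $\beta$ is the predecessor of $\alpha+1$.

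Suppose $D_\beta\pins M^\Tt_{\bar\theta}$. The last drop on $(\gamma,\beta]_\Xx$ was to some $\pi_\xi(D_\beta)$, with critical point at most $\pi_\xi(\kappa)$. So $\rho(D_\beta)\leq\kappa$. In all cases, therefore, $M^{*\Tt}_{\theta+1}=\drop(D_\beta,\ex^\Tt_{\bar\theta},\kappa)$, and $\pi_\beta$ sends this model to $\drop(M^\Xx_\beta,Q_\beta,\kappa')$. Now $Q_\beta$ has the same subsets of $\kappa'$ as its image $Q_{\gamma'}=\ex^\Xx_{\gamma'}$, and hence as $\ex^\Xx_\beta$. So
\[ \drop(M^\Xx_\beta,Q_\beta,\kappa')=\drop(M^\Xx_\beta,\ex^\Xx_\beta,\kappa')=M^{*\Xx}_{\alpha+1}. \]

\case{Part (4)}
Let $A,A'$ be the two measures. Call $\xi\in H_\alpha$ with $\xi\geq\beta$ \emph{good} if there is $P$ such that
\begin{enumerate}[label=--]
\item $\ex^\Tt_{f(\xi)}\ins P\ins D_\xi$, and $P$ has the same subsets of $\kappa$ as $\ex^\Tt_\theta$;
\item $A,A'$ correspond under $\pi_\xi\rest P$;
\item $f(\xi)=\bar\theta$, or $A\in P$, or $P$ is active with $\crit(F^P)=\kappa$.
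\end{enumerate}
The node $\alpha$ is good, with $P=\ex^\Tt_\theta$. It suffices to show that $\beta$ is good, since a witness there has $P^\circ\ins M^{*\Tt}_{\theta+1}$. Suppose that the least good node $\xi$ exceeds $\beta$.

If $\xi$ is not fresh, then $\pi_\xi=i\circ\pi_{\xi'}$ for an earlier $\xi'\geq\beta$ in its fibre and an iteration map $i$ with critical point above $\kappa'$. Then $\xi'$ is good. So $\xi$ is fresh and $f(\xi)>\bar\theta$. We may take $P=M^\Tt_{f(\xi)}$, since a shorter witness puts $A$ into this model. If $\xi$ is a limit, the definitions pull back to a large node of its branch, which is then good. So $\xi=\varepsilon+1$ with $\varepsilon\geq\beta$ copying. Put $G=E^\Tt_{f(\varepsilon)}$ and $\mu=\crit(G)$. We have $\kappa<\nu^\Tt_{f(\varepsilon)}\leq i_G(\mu)$.

Suppose $A\notin P$. Then $\kappa=\crit(F^P)$ is in the range of $i_G$, so $\kappa<\mu$. As $A$ is a new $\Sigma_1$ subset of $P|\mu$, the degree of $P$ is $0$. By (4) at $\varepsilon$ and Fact \ref{shift}(b), the node $\pred^\Xx(\xi)$ is good, with witness $M^{*\Tt}_{f(\xi)}$. It is at least $\beta$ because $\crit(E^\Xx_\varepsilon)>\kappa'$. This contradicts minimality.

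So $A\in P$. By $\Sigma_1$-elementarity $A'\subseteq\pi_\xi(A)$, and both are ultrafilters, so they are equal. If $\kappa<\delta^\Tt_{f(\varepsilon)}$, then $A\in\ex^\Tt_{f(\varepsilon)}$, where $\pi_\xi$ agrees with $\pi_\varepsilon$, and $\varepsilon$ is good. Otherwise $f(\varepsilon)=\bar\theta$. Since $A\in P|i_G(\mu)$, we can write $A=i_G(g)(c)$ with $g:[\mu]^{|c|}\to P|\mu$ in $\ex^\Tt_{f(\varepsilon)}$. Then $A'=i_{E^\Xx_\varepsilon}(\pi_\varepsilon(g))(\pi_\varepsilon(c))$. These two equations give matching $\Sigma_1$ definitions over the exit models, using their top extenders. Again $\varepsilon$ is good, a contradiction.
\end{proof}

\subsection{Inflation condensation}

Inflation condensation \cite[Definition 4.37]{S} makes the following demand. Suppose $\Tt,\Xx$ are via $\Sigma$, $\Xx$ is an inflation of $\Tt$ of limit length, $b=\Sigma(\Xx)\subseteq C$, and $f[b]$ has no largest element. Then $f[b]=\Sigma(\Tt\rest\sup f[b])$.

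To invoke this hypothesis we must match our definition of inflation with the original one. Tree embeddings occur only in this check.

\begin{lem}\label{dictionary}
An inflation in the sense of Definition \ref{inflation} is an inflation in the sense of \cite[Definition 4.29]{S}, with the same $C$ and $f$.
\end{lem}
\begin{proof}
For $\alpha\in C$ we read off the required tree embedding $\Pi_\alpha$. For $\theta\leq f(\alpha)$ let $I_\theta=[\gamma_\theta,\gamma'_\theta]_\Xx$ be the fibre of $\theta$ in $H_\alpha$. Let $M_{\theta0},\dots,M_{\theta k}$ be the reversed dropdown sequence from $M^\Tt_\theta$ to $\ex^\Tt_\theta$, at degree $0$. Along $I_\theta$, the $D_\xi^\circ$ descend through members of this sequence. Let $I_{\theta i}$ end at the last $\xi\in I_\theta$ with $M_{\theta i}\ins D_\xi$. Let it begin where $I_{\theta,i-1}$ ends, or at $\gamma_\theta$ if $i=0$. Let $\pi_{\theta i}$ be the restriction to $M_{\theta i}$ of the map at its first node. The map called $\omega_\theta$ in \cite{S} is then $\pi_{\gamma'_\theta}\rest\ex^\Tt_\theta$.

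Consider clauses T1--T6 of \cite[Definition 4.7]{S}. Clause T1 follows from the description of the fibres and Lemma \ref{basic}(1),(3). Clauses T2--T4 restate I3, I4 and Lemma \ref{basic}(1).

The equations of T5 hold by the Shift Lemma and I5. That clause also asks that the node $\beta$ of Lemma \ref{basic}(3) lie in $I_{\bar\theta i}$, where $M_{\bar\theta i}=(M^{*\Tt}_{\theta+1})^\circ$. We know that $M^{*\Tt}_{\theta+1}\ins D_\beta$. The next extender in the fibre, if any, has critical point above $\kappa'$, so it is applied to an initial segment of $\pi_\beta(M^{*\Tt}_{\theta+1})$. This places $\beta$ as required.

Clause T6 follows from Lemma \ref{basic}(2) at $\gamma'_\theta+1$, whose map extends $\omega_\theta$. Indeed, the critical points of $j$ are limit cardinals of later exit models and are at least $\nu^\Xx_{\gamma'_\theta}$, so they are at least the agreement ordinal $\iota^\Xx_{\gamma'_\theta}$ of \cite{S}. In the exceptional case of T6, where $M^\Tt_{\theta+1}$ and $\ex^\Tt_\theta$ have equal height, $M^{*\Tt}_{\theta+1}=\ex^\Tt_{\bar\theta}$ has largest cardinal $\kappa$. Then $\beta=\gamma'_{\bar\theta}$ and $\pi_{\gamma'_\theta+1}=\omega_\theta$, as demanded.

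Finally, the two successor rules for trails give the one-step copy extension and the $E^\Xx_\alpha$-inflation of a tree embedding. The equation $H_\xi=H_\alpha\cap(\xi+1)$ gives the required agreement between the $\Pi_\alpha$. The remaining conditions on $C$, $f$ and the extenders are those of I1--I5.
\end{proof}

From now on fix $M,\Sigma,\Omega,\Xi$ as in the theorem. Call a tree \textbf{small} if it has successor length below $\Omega$.

Let $\Tt$ be small and via $\Sigma$. An inflation of $\Tt$ via $\Sigma$ can be continued by any legal extender which respects I2. At limits the branch chosen by $\Sigma$ satisfies I5, by Lemma \ref{dictionary} and inflation condensation. At a pending node $\alpha$, the model $Q_\alpha$ is legal by Lemma \ref{basic}(1).

In particular, a small inflation of $\Tt$ via $\Sigma$ has an \textbf{unravelling}: keep copying, and following $\Sigma$, until the last node is not pending. Since $f$ is strictly increasing on the new nodes, the unravelling is a small terminal inflation. If any node is added, the last node is fresh.

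\section{Commutativity and comparison of inflations}\label{sec:comm}

\begin{lem}[Commutativity]\label{compose}
Let $\Yy$ be a terminal inflation of $\Tt$, with data $C,f,\pi$. Let $\Zz$ be a terminal inflation of $\Yy$, with data $C',g,\pi'$. Then $\Zz$ is a terminal inflation of $\Tt$, with data
\begin{gather*}
C''=\{\alpha\in C':g(\alpha)\in C\text{ and }Q_{g(\alpha)}\ins D'_\alpha\},\\
f''=f\circ g,\qquad \pi''_\alpha=\pi'_\alpha\circ\pi_{g(\alpha)}.
\end{gather*}
In particular, $\Zz$ is total over $\Tt$ iff both given inflations are total, and then $\pi^{\Tt\Zz}=\pi^{\Yy\Zz}\circ\pi^{\Tt\Yy}$.
\end{lem}
\begin{proof}
We verify I1--I5 for the displayed data by induction, composing maps as partial functions. Clause I1 is clear. For $\varepsilon\in C$ we have $\ex^\Yy_\varepsilon\ins Q_\varepsilon$; at the last node this holds because $\Yy$ is terminal. So for $\alpha\in C''$ with $\alpha+1<\lh(\Zz)$,
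\[ \ex^\Zz_\alpha\ins Q'_\alpha=\pi'_\alpha(\ex^\Yy_{g(\alpha)})\ins\pi'_\alpha(Q_{g(\alpha)})=Q''_\alpha. \]
This gives I2. It also shows that $\alpha$ copies from $\Tt$ iff $\alpha$ copies from $\Yy$ and $g(\alpha)$ copies from $\Tt$.

Consider a successor $\alpha+1$, with predecessor $\beta$, and write $P=M^{*\Zz}_{\alpha+1}$. If both $\alpha$ and $g(\alpha)$ are copying, then I3 holds, since a composition of shift maps is the shift map of the compositions.

Suppose $\alpha$ copies from $\Yy$ but $\varepsilon=g(\alpha)$ is not copying. The map $\pi'_{\alpha+1}$ is defined on all of $M^\Yy_{\varepsilon+1}$. So $\alpha+1\in C''$ iff $\varepsilon+1\in C$, that is, iff $g(\beta)\in C$ and $Q_{g(\beta)}\ins M^{*\Yy}_{\varepsilon+1}$. By Lemma \ref{basic}(3), this says that $\beta\in C''$ and $Q''_\beta\ins P$. The rest of I4 follows from $\pi'_{\alpha+1}\circ i^{*\Yy}_{\varepsilon+1}=i^{*\Zz}_{\alpha+1}\circ\pi'_\beta$.

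Suppose $\alpha$ does not copy from $\Yy$. Since $Q'_\beta\ins Q''_\beta$ whenever $\beta\in C''$, clause I4 for $C'$ again shows that $\alpha+1\in C''$ iff $\beta\in C''$ and $Q''_\beta\ins P$. In that case $g(\alpha+1)=g(\beta)$ and $\pi'_{\alpha+1}=i^{*\Zz}_{\alpha+1}\circ\pi'_\beta$, which gives I4.

Let $\alpha$ be a limit. If $\alpha\notin C'$, or $g(\alpha)\notin C$, then by I5 the same failure occurs at some $\xi<^\Zz\alpha$. Otherwise, on a tail of $[0,\alpha]_\Zz$, either $g$ and $D'_\xi$ are constant or $D'_\xi=M^\Yy_{g(\xi)}$ throughout. In each case, $\alpha\in C''$ iff all large $\xi<^\Zz\alpha$ are in $C''$, and by induction this means $[0,\alpha)_\Zz\subseteq C''$. Both $f$ and $g$ map branches continuously onto branches, and both families of maps commute with the iteration maps on a tail. The same is true of the compositions, so I5 holds.

If the last node of $\Zz$ is in $C'$, then $g$ sends it to the last node of $\Yy$, and its map is defined on all of $M^\Yy_\infty$. The remaining assertions follow.
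\end{proof}

The next lemma is Schlutzenberg's comparison inflation \cite[\S5.1]{S}.

\begin{lem}[Comparison]\label{compare}
Suppose $\Xi=\Omega+1$ and $0<\eta<\Omega$. Let $\Yy_i$, for $i<\eta$, be small trees via $\Sigma$. There is a canonical small tree $\Zz$ via $\Sigma$ which is a terminal inflation of every $\Yy_i$. For some $i$, it is total over $\Yy_i$, and $M^\Zz_\infty$ and $M^{\Yy_i}_\infty$ have the same degree.
\end{lem}
\begin{proof}
Build $\Zz$ via $\Sigma$. At $\alpha$, use the top extender of the least $Q^i_\alpha$ among those $i$ for which $\alpha$ is pending. Stop if there is no such $i$. This keeps $\Zz$ an inflation of every $\Yy_i$.

Suppose the length reaches $\Omega$, and let $b$ be the branch given by $\Sigma$. Send each $\varepsilon+1\in b$ to $(i,f^i(\varepsilon+1))$, where $i$ is least such that $\varepsilon$ copies from $\Yy_i$. This map is injective because $\varepsilon+1$ is fresh for $\Yy_i$. Its range lies in $\eta\times\sup_i\lh(\Yy_i)$, contradicting the regularity of $\Omega$.

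For the last assertion we may assume that $\Zz$ is nontrivial. Take $\varepsilon+1$ on its main branch with no later drop in model or degree, and take $i$ such that $\varepsilon$ copies from $\Yy_i$. By I3--I5, every node $\xi\geq\varepsilon+1$ of that branch is in $C^i$ and has $D^i_\xi=M^{\Yy_i}_{f^i(\xi)}$. So this $i$ works.
\end{proof}

\section{Iterability for stacks}\label{sec:stacks}

\subsection{Stacks of two trees}

\begin{lem}\label{two}
Let $\Tt$ be small and via $\Sigma$, with last model $N$. There is a $\Xi$-strategy $\Upsilon_\Tt$ for $N$ such that every small $\Uu$ via $\Upsilon_\Tt$ determines a small terminal inflation $\Xx$ of $\Tt$ via $\Sigma$ and a full lifting $\sigma:M^\Uu_\infty\to M^\Xx_\infty$. If $\Xx$ is total over $\Tt$, then the main branch of $\Uu$ does not drop in model and $\sigma\circ i^\Uu=\pi^{\Tt\Xx}$.

The construction is uniform in $\Tt$. If $\Tt$ is trivial, then $\Upsilon_\Tt=\Sigma$.
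\end{lem}
\begin{proof}
As $\Uu$ is played, we assign to each node $\gamma<\Omega$ a small terminal inflation $\Xx^\gamma$ of $\Tt$ via $\Sigma$, a node $\lambda_\gamma$ of it, and a full lifting
\[ \sigma_\gamma:M^\Uu_\gamma\to W_\gamma=M^{\Xx^\gamma}_\infty. \]
The tree $\Xx^\gamma$ will be the unravelling of $\Xx^\gamma\rest(\lambda_\gamma+1)$. So it is total iff $\lambda_\gamma\in C$, and then we write $\pi^\gamma=\pi^{\Tt\Xx^\gamma}$.

When $E^\Uu_\gamma$ is played, we choose a node $\zeta_\gamma\geq\lambda_\gamma$ and set $\lambda_{\gamma+1}=\zeta_\gamma+1$. All later trees extend $\Xx^\gamma\rest(\zeta_\gamma+1)$ and have exit model $R_\gamma=\sigma_\gamma(\ex^\Uu_\gamma)$ at $\zeta_\gamma$. Write $\Xx$ for the part fixed so far, and call $L_\gamma=[\lambda_\gamma,\zeta_\gamma]$ a \emph{block}. We maintain:
\begin{enumerate}[label=N\arabic*.]
\item For $\beta<\gamma$, the maps $\sigma_\beta,\sigma_\gamma$ agree on $\ex^\Uu_\beta$.
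\item For $\beta<\gamma$, the trail $H_{\lambda_\gamma}$ meets $L_\beta$ iff $\beta<^\Uu\gamma$.
\item If $\lambda_\gamma\in C$, then $[0,\gamma]_\Uu$ does not drop in model and $\sigma_\gamma\circ i^\Uu_{0\gamma}=\pi^\gamma$. If $\lambda_\gamma$ is pending, that branch does not drop in degree either.
\end{enumerate}
Start with $\Xx^0=\Tt$, $\lambda_0=0$ and $\sigma_0$ the identity.

\medskip\noindent\emph{Successor steps.}
Let $E=E^\Uu_\gamma$ and $F=F^{R_\gamma}$. Let $\zeta_\gamma$ be the least $\zeta\geq\lambda_\gamma$ such that $\zeta$ is last in $\Xx^\gamma$ or $\ex^{\Xx^\gamma}_\zeta$ is higher than $R_\gamma$. By N1 and cardinal preservation, $R_\gamma$ is at least as high as each earlier $R_\beta$. So $R_\gamma$ is legal at $\zeta_\gamma$. If $\zeta_\gamma$ is pending, then $R_\gamma\pins Q_{\zeta_\gamma}$. We may therefore use $F$ at $\zeta_\gamma$, as a step which is not copying, and unravel to obtain $\Xx^{\gamma+1}$.

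Put $\kappa=\crit(E)$, $\kappa'=\crit(F)$, $\beta=\pred^\Uu(\gamma+1)$ and $\xi=\pred^\Xx(\lambda_{\gamma+1})$. By N1, for every $\beta'\leq\gamma$,
\[ \kappa<\nu^\Uu_{\beta'}\iff\kappa'<\nu^\Xx_{\zeta_{\beta'}}. \]
Thus $\xi\in L_\beta$ and $\sigma_\beta(\kappa)=\kappa'$. Since
$H_{\lambda_{\gamma+1}}=H_{\lambda_\beta}\cup[\lambda_\beta,\xi]\cup\{\lambda_{\gamma+1}\}$, N2 persists.

Let $P=M^{*\Uu}_{\gamma+1}$ and $P'=M^{*\Xx}_{\lambda_{\gamma+1}}$. Note that if $\xi$ is not last in $\Xx^\beta$, then $Q_\xi=\ex^{\Xx^\beta}_\xi$. Its height then exceeds $\kappa'$ and is either a cardinal of $W_\beta$ or the height of $W_\beta$.

\case{Successor Case 1} $\xi$ is last in $\Xx^\beta$, or $\Uu$ drops in model at $\gamma+1$.

We claim that $P'=\drop(W_\beta,R_\beta,\kappa')$. This is clear if $\xi$ is last. Otherwise $\sigma_\beta(P)$ is a proper segment of $W_\beta$ projecting to $\kappa'$ or below, so $R_\beta\ins\sigma_\beta(P)\pins Q_\xi$. Then $\xi=\zeta_\beta$, the claim follows, and $\lambda_{\gamma+1}\notin C$.

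In either event $\lambda_{\gamma+1}$ is not pending, so $W_{\gamma+1}=\Ult(P',F)$. Let $\sigma_{\gamma+1}$ be the shift map of $\sigma_\beta\rest P$ and $\sigma_\gamma\rest\ex^\Uu_\gamma$. It is a full lifting satisfying N1, by Facts \ref{drop} and \ref{shift}. If $\lambda_{\gamma+1}\in C$, then $\xi$ is last in $\Xx^\beta$, $\xi\in C$, and neither tree drops in model at this step. Then $\pi^{\gamma+1}=i_F\circ\pi^\beta$, which gives N3.

\case{Successor Case 2} Otherwise.

Here $\xi$ and $\lambda_\beta$ are pending. Also $Q_\xi\ins P'$. For if $\xi<\zeta_\beta$, then $Q_\xi=\ex^\Xx_\xi$. If $\xi=\zeta_\beta$, Fact \ref{drop} shows that no proper segment of $W_\beta$ extending $R_\beta$ projects to $\kappa'$ or below. Thus $\lambda_{\gamma+1}$ is pending. So the last node of $\Xx^{\gamma+1}$ is fresh, and $\pi^{\gamma+1}:N\to W_{\gamma+1}$ is a near embedding.

Let $\delta=\delta^\Tt_{f(\xi)}$, and let $K$ be the universe of $\ex^\Tt_{f(\xi)}$. Then $\delta<\rho^-(N)$, and $K$ is the part of $N$ below $\delta^+$. By Lemma \ref{basic}(2), unravelling does not change the maps on $K$. Hence
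\begin{equation}\label{local}
\pi^\beta\rest K=\pi_\xi\rest K,\qquad\pi^{\gamma+1}\rest K=i_F\circ\pi^\beta\rest K.
\end{equation}
As $\kappa'$ is a cardinal of $Q_\xi$, we have $\kappa'\leq\pi_\xi(\delta)=\sigma_\beta(i^\Uu_{0\beta}(\delta))$. So
\[ \kappa\leq i^\Uu_{0\beta}(\delta)<\rho^-(M^\Uu_\beta), \]
and $\Uu$ does not drop in degree at $\gamma+1$. Write $i=i^\Uu_{0,\gamma+1}$.

Let $K'$ be the part of $M^\Uu_\beta$ below $i^\Uu_{0\beta}(\delta)^+$, and $S$ the part of $M^\Uu_{\gamma+1}$ below $i(\delta)^+$. By the last display, $S$ is the internal ultrapower of $K'$ by $E$. It includes the universe of $\ex^\Uu_\gamma$, so it generates $M^\Uu_{\gamma+1}$ over the range of $i$. Since $\sigma_\beta$ maps $K'$ into $Q_\xi$, the shift formula
\[ s(i_E(h)(a))=i_F(\sigma_\beta(h))(\sigma_\gamma(a))\qquad(h\in K') \]
defines a $\Sigma_0$-embedding of $S$ into the universe of $Q_{\lambda_{\gamma+1}}$, and so into $W_{\gamma+1}$. It extends $\sigma_\gamma\rest\ex^\Uu_\gamma$. By N3 and \eqref{local}, $s\circ i=\pi^{\gamma+1}$ on $K$.

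Because $\delta<\rho^-(N)$, the map $i$ sends $K$ cofinally into $S$. So each $a\in S$ lies in $i(B)$ for some $B\in K$. Every $A\in\pow(B)\cap N$ is in $K$, and therefore $a\in i(A)$ iff $s(a)\in\pi^{\gamma+1}(A)$. Lemma \ref{factor} now extends $s$ to a full lifting $\sigma_{\gamma+1}$ satisfying N1 and N3.

\medskip\noindent\emph{Limit steps.}
Let $\gamma<\Omega$ be a limit, and put $\lambda_\gamma=\sup_{\beta<\gamma}\lambda_\beta<\Omega$. Extend $\Xx\rest\lambda_\gamma$ by the branch $b$ chosen by $\Sigma$, and unravel to obtain $\Xx^\gamma$. The trails of the nodes on $b$ end-extend one another. So by N2, the indices of the blocks which they meet form a cofinal branch of $\Uu\rest\gamma$. This is the branch that $\Upsilon_\Tt$ plays, and N2 persists.

\case{Limit Case 1} Some node of $b$ is not pending.

By Lemma \ref{basic}(3), a copied extender is always applied at a pending node. So on a tail of $b$ there are no copied extenders and no pending nodes. Such a tail has the form $\{\lambda_\beta:\beta\in c\}$, where $c$ is a tail of $[0,\gamma)_\Uu$. For $\beta\in c\cup\{\gamma\}$ we have $W_\beta=M^\Xx_{\lambda_\beta}$.

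Along $c$, the maps $\sigma_\beta$ have been produced by shift maps and direct limits, as in ordinary copying. A drop in model on $c$ gives one on $b$, so $c$ has finitely many drops in model, and hence in degree. Let $\sigma_\gamma$ be the direct limit map. Conditions N1 and N3 pass to the limit.

\case{Limit Case 2} Every node of $b$ is pending.

Then $\lambda_\gamma\in C$, and $[0,\gamma)_\Uu$ does not drop in model or degree, by N3. The last node of $\Xx^\gamma$ is fresh, even if it is $\lambda_\gamma$ itself. So $\pi^\gamma:N\to W_\gamma$ is a near embedding. Let $S$ be the union of the universes of the $\ex^\Uu_\beta$ for $\beta<\gamma$, and let $s=\bigcup_{\beta<\gamma}\sigma_\beta\rest\ex^\Uu_\beta$. The set $S$ generates $M^\Uu_\gamma$ over the range of $i^\Uu_{0\gamma}$.

Given $a\in S$, choose $\xi\in b$, in a block $L_\beta$, so late that $a$ belongs to a level of height below $\nu^\Uu_{<\beta}$. Then $s(a)=\sigma_\beta(a)$ belongs to a level of height below $\nu^\Xx_{<\xi}\leq\delta(Q_\xi)$. Let $B$ be the universe of $N|\delta^\Tt_{f(\xi)}$, so that $s(a)\in\pi_\xi(B)$. For $A\in\pow(B)\cap N$,
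\begin{align*}
a\in i^\Uu_{0\gamma}(A)&\iff a\in i^\Uu_{0\beta}(A)\\
&\iff s(a)\in\pi^\beta(A)=\pi_\xi(A)\\
&\iff s(a)\in\pi^\gamma(A).
\end{align*}
The first equivalence holds because $i^\Uu_{\beta\gamma}$ fixes $a$, and the second by N3. The third is Lemma \ref{basic}(2), since $\xi$ is on the trail of the last node of $\Xx^\gamma$. Taking $A=B$ shows that $a\in i^\Uu_{0\gamma}(B)$. Lemma \ref{factor} gives $\sigma_\gamma$, satisfying N1 and N3.

\medskip
The liftings show that all models of $\Uu$ below $\Omega$ are wellfounded. Suppose $\Xi=\Omega+1$ and $\Uu$ reaches length $\Omega$. Then $\Xx$ has length $\Omega$, and $\Sigma(\Xx)$ yields a cofinal branch of $\Uu$ as above. Infinitely many drops on this branch, or a descending sequence of ordinals in its limit model, would appear at a stage below $\Omega$. So neither occurs.

If $\Uu$ is small with last node $\gamma$, then $\Xx^\gamma$ and $\sigma_\gamma$ are as required. If $\Tt$ is trivial, no node is pending, $\Xx^\gamma=\Uu\rest(\gamma+1)$, and each $\sigma_\gamma$ is the identity.
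\end{proof}

\subsection{Stacks of arbitrary length}

A \textbf{realization} of a model $O$ is a pair $(\Yy,\sigma)$, where $\Yy$ is small and via $\Sigma$, and $\sigma:O\to M^\Yy_\infty$ is a lifting. We do not ask that $\sigma$ be full, so artificial drops need no separate treatment.

Suppose a part of a stack leads from $O$ to $O'$. A realization $(\Yy',\sigma')$ of $O'$ \textbf{follows} $(\Yy,\sigma)$ if $\Yy'$ is a terminal inflation of $\Yy$ and, whenever it is total, the following hold with $\pi=\pi^{\Yy\Yy'}$:
\begin{enumerate}[label=--]
\item $\sigma'(O'^\circ)\ins\pi(\sigma(O^\circ))$;
\item if equality holds, then there is no drop in model from $O$ to $O'$, artificial or otherwise, and $\sigma'\circ i=\pi\circ\sigma$ for the iteration map $i$.
\end{enumerate}
This relation is transitive, by Lemma \ref{compose}.

\begin{proof}[Proof of the theorem for $\lambda$-indexing and for $\mathrm u$-strategies]
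Let $O_\eta$ be the model at the start of round $\eta$. Player II maintains a realization $(\Yy_\eta,\sigma_\eta)$ of $O_\eta$ which follows all the earlier ones. She starts with the trivial tree and the identity.

Suppose player I begins round $\eta$ with $P\ins O_\eta$. Player II builds the tree $\Ss$ on $P$ so that its copy $\Uu$ under $\sigma_\eta\rest P$ is via $\Upsilon_{\Yy_\eta}$. She does not lose in this round. If the round ends with $\Ss$ small, let $\varphi$ be the last copy map, and let $\Xx,\sigma$ be given by Lemma \ref{two} for $\Uu$. Set
\[ \Yy_{\eta+1}=\Xx,\qquad\sigma_{\eta+1}=\sigma\circ\varphi. \]
This realization follows $(\Yy_\eta,\sigma_\eta)$, by \eqref{copy} and Lemma \ref{two}. In round $0$, if $P=M$, she is playing by $\Sigma$. This completes the proof when $\Xi=\Omega$.

Suppose $\Xi=\Omega+1$ and $\eta<\Omega$ is a limit. Let $\Yy_\eta$ be the tree given by Lemma \ref{compare} for $\langle\Yy_j:j<\eta\rangle$, and let $i$ be as in that lemma. For $i\leq j<k\leq\eta$, Lemma \ref{compose} shows that $\Yy_k$ is total over $\Yy_j$, and that the maps $\pi^{jk}=\pi^{\Yy_j\Yy_k}$ commute. The degrees of the last models cannot increase under total inflations, and they agree at $i$ and $\eta$. So they are constant, and
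\[ \tau_j=\pi^{j\eta}\circ\sigma_j:O_j\to M^{\Yy_\eta}_\infty \]
is a lifting for each $j\in[i,\eta)$.

The segments $\tau_j(O_j^\circ)$ are nonincreasing, hence eventually constant. From then on the stack does not drop in model, and the $\tau_j$ commute with its iteration maps. Its degree is then eventually constant too. So the direct limit $O_\eta$ exists, and the $\tau_j$ induce a lifting $\sigma_\eta:O_\eta\to M^{\Yy_\eta}_\infty$. In particular $O_\eta$ is wellfounded. By construction $(\Yy_\eta,\sigma_\eta)$ follows all sufficiently late earlier realizations, and by transitivity it follows all of them.

Finally, suppose the game lasts $\Omega$ rounds. Infinitely many drops, or a descending sequence of ordinals in the direct limit, would already appear at some limit below $\Omega$. So player II wins. Every step was explicitly defined, and no choice was used.
\end{proof}

\subsection{Mitchell--Steel rules and coarse mice}\label{sec:variants}

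\begin{proof}[Proof of the theorem for MS-indexing]
Call a $\mathrm u$-model $P$ \emph{ordinary} unless it has type B and degree $0$. An ordinary $P$ has an associated MS-premouse with degree, $P^{\mathrm{pm}}$ \cite[Definition 2.2]{S}. Every initial segment of $P^{\mathrm{pm}}$ is $Q^{\mathrm{pm}}$ for an ordinary $Q\ins P$.

The translation of \cite[\S4]{conv} turns a $\mathrm u$-strategy $\Gamma$ for $P$, of length $\Xi$, into a standard $\Xi$-strategy for $P^{\mathrm{pm}}$. Each small tree $\Uu$ via the latter corresponds to a small $\Tt$ via $\Gamma$ with ordinary last model, and $(M^\Tt_\infty)^{\mathrm{pm}}=M^\Uu_\infty$. The two main branches drop in model, or in degree, together. When they do not drop, $i^\Uu$ is the restriction of $i^\Tt$ to the squash of $P^{\mathrm{pm}}$.

By definition, the hypothesis says that $\Sigma$ is the translation of a $\mathrm u$-strategy with inflation condensation. Extend that strategy to stacks as above, and translate round by round, matching each artificial drop by the corresponding drop to an ordinary model. At a limit, the two stacks are eventually free of drops, and the standard direct limit is $P^{\mathrm{pm}}$ for the wellfounded direct limit $P$ of the $\mathrm u$-stack. The resulting strategy extends $\Sigma$ and is winning.
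\end{proof}

\begin{proof}[Proof of the theorem for coarse premice]
We use the definitions of \cite[\S3]{S}. The extenders of a weak coarse premouse are short, have length equal to their strength $\varrho$, and are wellordered by a relation $<_e$ which refines the order by strength. In a normal tree, strengths increase strictly and serve as exchange ordinals. Slight coherence is preserved by the iteration maps. By induction along a tree it gives the following: if $\varepsilon<\theta$ and $F$ is on the sequence of $M_\theta$ with $\varrho(F)\leq\varrho(E_\varepsilon)$, then $F$ is on the sequence of $M_\varepsilon$ and $F<_eE_\varepsilon$.

Run the preceding proof with these readings. Put $\delta_\theta=\nu_\theta=\varrho(E_\theta)$, and let $\ex_\theta$ be $V_{\delta_\theta+1}^{\Ult(M_\theta,E_\theta)}$ together with $E_\theta$. Its universe is a rank initial segment of every later model, and shift maps extend the given map on it. Compare exit models by $<_e$, with the whole model above them all. Read both ``lifting'' and ``near embedding'' as ``coarse $0$-embedding''. There are no drops, so every node is in $C$.

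All maps constructed are $\Sigma_0$-elementary. They are cofinal, both in the model and below its distinguished ordinal, because they commute with the iteration maps from $M$. So they are coarse $0$-embeddings, and Lemma \ref{basic}(4) is not needed. The height bound in Lemma \ref{basic}(1) becomes the statement that, for pending $\alpha$, the strength of $Q_\alpha$ exceeds all earlier strengths. At an I4 step with critical point $\mu$, this follows from $\mu<\varrho(Q_\beta)$ and shortness. The other steps are as before.

In Lemma \ref{two}, let $\zeta_\gamma$ be the least $\zeta\geq\lambda_\gamma$ which is last or has $\varrho(F)\leq\varrho(E^{\Xx^\gamma}_\zeta)$. By slight coherence, $F$ can be used there, in a step which respects I2 and is not copying. In Successor Case 2, take $K=V^N_{\delta+1}$, and let $K',S$ be its images. Use flat pairing to code pairs, and families indexed by $[\delta]^{<\omega}$, as elements of $K$. The bound $\kappa'\leq\pi_\xi(\delta)$ now follows from I2. Each $a\in S$ is $i(g)(c)$ for such a family $g$, and we take $B$ to be its range. In Limit Case 2 take $B=V^N_{\delta}$, where $\delta=\delta^\Tt_{f(\xi)}$. The measure calculations, and the proof for stacks, are unchanged.
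\end{proof}

\end{document}
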